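\documentclass[oneside,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}

\DeclareMathOperator{\Hom}{Hom}

\title{Equivariant Cycles and Cohomology of Crystallographic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formula of Adem, Ge, Pan and Petrosyan for
the integral cohomology of $\mathbb Z^n\rtimes\mathbb Z/p$, by choosing
$1$--cycles on the $n$--torus equivariantly and multiplying them. The
proof uses no classification of lattices, no localization and no
spectral sequence.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group and let $L$ be a $\mathbb ZG$--lattice, that
is, a $\mathbb ZG$--module which is free of finite rank over
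$\mathbb Z$. The semi--direct product $\Gamma=L\rtimes G$ is a
crystallographic group when the action is faithful. Geometrically, $G$
acts by automorphisms on the torus $T=(L\otimes\mathbb R)/L$, and the
cohomology of $\Gamma$ is the equivariant cohomology of $T$. Our purpose
is to give a simple proof of the following result of Adem, Ge, Pan and
Petrosyan \cite[Theorem 1.1]{AGPP}.

\begin{thm}\label{main}
Suppose that $G$ has prime order $p$. For every $\mathbb ZG$--lattice
$L$, with dual $L^*=\Hom(L,\mathbb Z)$, and every $k\ge 0$,
$$H^k(L\rtimes G,\mathbb Z)\cong\bigoplus_{i+j=k}H^i(G,\wedge^j(L^*)).$$
\end{thm}

The proof in \cite{AGPP} rests on the method of compatible actions
developed in \cite{AP}. Such actions are constructed on the Koszul
resolutions for the lattices $\mathbb Z$, $\mathbb ZG$ and the
augmentation ideal. The classification of $\mathbb Z_{(p)}G$--lattices
and a comparison of spectral sequences then give the theorem locally at
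$p$, and the other primes are treated separately. We know of no other
proof of the full statement. Langer and L\"uck \cite{LL} treat cyclic
groups acting freely away from the origin, while the calculations in
\cite{SV} take the theorem as an input.

Our approach uses the fact that the singular chains of $T$ form a graded
commutative algebra. If the classes in $H_1(T)=L$ can be represented by
cycles in an additive and equivariant way, then multiplying these cycles
does the same for all of $H_*(T)=\wedge^*L$, and the formula follows
(\S 2). So everything comes down to a statement in degree one, which we
prove directly in \S 3.

\begin{thm}\label{split}
If $G$ has prime order, then the surjection from the singular
$1$--cycles of $T$ onto $H_1(T)$ splits as a map of
$\mathbb ZG$--modules.
\end{thm}

The two steps are combined in \S 4. In \S 5 we note that the same
argument recovers the known results for groups of square--free order and
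for free actions of cyclic groups.

Several of the ideas have earlier sources. Without a group action, the
map $\wedge^*L\to C_*(T)$ obtained by multiplying $1$--cycles is well
known; see for example \cite[\S 9]{Franz}. Replacing a complex
equivariantly by its homology is the usual way to prove Nakaoka's theorem
on wreath products (see \cite{Evens}). A reduction to degree one already
occurs, for Koszul complexes, in \cite[Theorem 3.1]{AGPP}, and the
degeneration theorem for Jacobians in \cite{PS} is an analogue in
algebraic geometry. Viewing the kernel of the norm as a module over a
cyclotomic ring is the first step of the Diederichsen--Reiner
classification \cite[\S 74]{CR}, and it is the only step we need. Our
contribution is Theorem \ref{split}, its direct proof, and its use to
obtain Theorem \ref{main}.

\section{Preliminary Results}

In this section $G$ is any finite group. Put $V=L\otimes\mathbb R$ and
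$T=V/L$. We write $C_*(X)$ for the integral singular chain complex of a
space $X$, and $Z\subset C_1(T)$ for the $\mathbb ZG$--module of
$1$--cycles. Unadorned $\otimes$ and $\Hom$ are over $\mathbb Z$.

If $c$ is a path in $T$ and $\tilde c$ is a lift of it to $V$, set
$h(c)=\tilde c(1)-\tilde c(0)$. This extends linearly to an equivariant
map $h:C_1(T)\to V$. Its restriction
$$h:Z\longrightarrow L$$
takes a cycle to its homology class, under the usual identification
$H_1(T)=L$.

\begin{defn}
A \textsl{cycle section} for $L$ is a $\mathbb ZG$--homomorphism
$s:L\to Z$ such that $hs=1_L$.
\end{defn}

We recall two classical facts about the Pontryagin product
$$C_*(T)\otimes C_*(T)\longrightarrow C_*(T\times T)\longrightarrow C_*(T),$$
which is the shuffle map followed by the map induced by addition in $T$.
\begin{itemize}
\item The shuffle map is a natural chain map which is unital, associative
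and graded commutative at the chain level \cite[\S\S 5--6]{EM}. As $T$ is
abelian, $C_*(T)$ is therefore a graded commutative differential graded
algebra, on which $G$ acts by automorphisms.
\item The induced product on homology gives an isomorphism
$\wedge^*H_1(T)\to H_*(T)$. This is the K\"unneth formula for a product
of circles \cite[\S 3.C]{Hatcher}.
\end{itemize}

\begin{thm}\label{criterion}
Suppose that $L$ has a cycle section. Let $A$ be a $\mathbb ZG$--module,
on which $\Gamma=L\rtimes G$ acts through $G$. Then for all $k\ge 0$
$$H^k(\Gamma,A)\cong\bigoplus_{i+j=k}H^i(G,\Hom(\wedge^jL,A)).$$
\end{thm}

\begin{proof}
Let $s$ be a cycle section. For $v\in L$ we have $s(v)^2=-s(v)^2$ in the
free abelian group $C_2(T)$, so $s(v)^2=0$. Hence $s$ extends to an
equivariant map of algebras
$$\Phi:\wedge^*L\to C_*(T),\qquad
\Phi(v_1\wedge\dots\wedge v_j)=s(v_1)\cdots s(v_j).$$
Products of cycles are cycles, so $\Phi$ is a chain map when $\wedge^*L$
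is given the zero differential. Since $hs=1_L$, it induces the
isomorphism $\wedge^*L\to H_*(T)$ recalled above.

Let $P$ be a free resolution of $\mathbb Z$ over $\mathbb ZG$. The group
$\Gamma$ acts on $P$ through $G$, and on $V$ by $(l,g)\cdot w=l+gw$.
Since $V$ is contractible and $L$ permutes its singular simplices freely,
$P\otimes C_*(V)$ is a free resolution of $\mathbb Z$ over
$\mathbb Z\Gamma$. Each singular simplex of $T$ lifts to $V$, uniquely up
to translation by $L$. Thus $H^*(\Gamma,A)$ is the cohomology of
$$\Hom_\Gamma(P\otimes C_*(V),A)=\Hom_G(P\otimes C_*(T),A).$$

The map $1\otimes\Phi:P\otimes\wedge^*L\to P\otimes C_*(T)$ is a homology
isomorphism, by the K\"unneth formula. Both sides are non--negative
complexes of free $\mathbb ZG$--modules, so it is a chain homotopy
equivalence over $\mathbb ZG$ \cite[\S I.8]{Brown}. Therefore
$H^*(\Gamma,A)$ is also the cohomology of
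$$\Hom_G(P\otimes\wedge^*L,A)\cong
\bigoplus_j\Hom_G(P_{*-j},\Hom(\wedge^jL,A)).$$
This is a direct sum of complexes, and in degree $k$ the $j$-th summand
has cohomology $H^{k-j}(G,\Hom(\wedge^jL,A))$.
\end{proof}

\section{Construction of Equivariant Cycles}

Now let $G=\langle t\rangle$ have prime order $p$, and put
$$N=1+t+\dots+t^{p-1},\qquad K=\{v\in L\mid Nv=0\}.$$
We first lift the submodules $L^G$ and $K$ to $Z$. We use the facts that
the ring $\mathbb Z[\zeta_m]$ generated by a primitive $m$-th root of
unity is a Dedekind domain \cite[I.3.1, I.10.2]{Neukirch}, and that
finitely generated torsion--free modules over a Dedekind domain are
projective \cite[\S 1]{Milnor}.

\begin{lem}\label{lifts}
There are $\mathbb ZG$--homomorphisms $s_1:L^G\to Z$ and $s_2:K\to Z$
such that $hs_1$ and $hs_2$ are the inclusions into $L$.
\end{lem}

\begin{proof}
For $w\in V$, let $c_w$ be the image in $T$ of the straight path from $0$
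to $w$. Then $tc_w=c_{tw}$ and $h(c_w)=w$. If $v\in L^G$, then $c_v$ is
an invariant cycle, so we define $s_1$ by $v\mapsto c_v$ on a basis of
$L^G$.

If $v\in K$, put $w=\frac1p\sum_{i=0}^{p-1}i\,t^iv$. Then
$tw-w=\frac1p(p-N)v=v$ lies in $L$, so the paths $c_{tw}$ and $c_w$ have
the same endpoints in $T$. Thus
$$z=c_{tw}-c_w=(t-1)c_w$$
is a cycle with $h(z)=v$ and $Nz=0$. This shows that $h$ maps
$Z'=\{z\in Z\mid Nz=0\}$ onto $K$. Both $Z'$ and $K$ are modules over
$\mathbb ZG/(N)\cong\mathbb Z[\zeta_p]$. Every non--zero element of this
ring divides a non--zero integer, so $K$ is torsion--free over it, and
hence projective. We take $s_2$ to be a splitting of $h:Z'\to K$.
\end{proof}

In general $L$ is larger than $L^G\oplus K$. The next lemma makes up the
difference, and takes the place of the classification of lattices.

\begin{lem}\label{identity}
There are $\mathbb ZG$--homomorphisms $\alpha:L\to L^G$ and
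$\beta:L\to K$, and an additive map $\phi:L\to L$, such that
$$1_L=\alpha+\beta+\sum_{g\in G}g\phi g^{-1}.$$
\end{lem}

\begin{proof}
For any endomorphism $M$ of a vector space there is an endomorphism $X$
with $MXM=M$: let $X$ send a basis of the image of $M$ to preimages under
$M$. Apply this to $N$ acting on $L/pL$, and lift $X$ to an additive map
$\phi:L\to L$. Then $N\phi N\equiv N \pmod p$, so we can define
endomorphisms of $L$ by
$$\alpha=\frac1p(N-N\phi N),\qquad
\beta=1_L-\alpha-\sum_{g\in G}g\phi g^{-1}.$$
From $gN=N=Ng$ we get $g\alpha=\alpha=\alpha g$ for all $g\in G$. So
$\alpha$ is equivariant with values in $L^G$. Hence $\beta$ is also
equivariant, and it has values in $K$ because
\[N\beta=N-p\alpha-N\phi N=0.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{split}]
As $L$ is free abelian, there is an additive map $s_0:L\to Z$ with
$hs_0=1_L$. Define
$$s=s_1\alpha+s_2\beta+\sum_{g\in G}g\,s_0\phi\,g^{-1}.$$
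Each of the three terms is equivariant, and
$hs=\alpha+\beta+\sum_g g\phi g^{-1}=1_L$.
\end{proof}

\section{Applications to Cohomology}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{split}, $L$ has a cycle section. Apply Theorem
\ref{criterion} with $A=\mathbb Z$, and use the natural isomorphism
$\Hom(\wedge^jL,\mathbb Z)\cong\wedge^j(L^*)$.
\end{proof}

In \cite{AGPP} the result is also phrased in terms of the
Lyndon--Hochschild--Serre spectral sequence, and this form follows as
well. That spectral sequence comes from filtering
$\Hom_G(P\otimes C_*(T),A)$ by the degree in $P$. The map induced by
$\Phi$ respects this filtration and is an isomorphism on $E_1$, and its
target is the direct sum of its rows. So the spectral sequence collapses
at $E_2$ and all the extensions split, for every $\mathbb ZG$--module $A$.

The geometric version \cite[Theorem 1.2]{AGPP} is deduced just as in that
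paper.

\begin{cor}
Let a group $G$ of prime order act, with a fixed point $x$, on a space
$X$ having the homotopy type of a torus. Then for all $k\ge0$
$$H^k(EG\times_GX,\mathbb Z)\cong
\bigoplus_{i+j=k}H^i(G,H^j(X,\mathbb Z)).$$
\end{cor}

\begin{proof}
Put $L=\pi_1(X,x)$, so that $H^j(X,\mathbb Z)\cong\wedge^j(L^*)$ as
$\mathbb ZG$--modules. The bundle $EG\times_GX\to BG$ has aspherical base
and fiber, and $x$ provides a section. Its total space is therefore
aspherical with fundamental group $L\rtimes G$, and Theorem \ref{main}
applies.
\end{proof}

\section{Extensions to Other Groups}

Cycle sections can be averaged, so their existence depends only on the
Sylow subgroups. This gives a common proof of the square--free case
\cite[Corollary 4.2]{AGPP} and of the theorem of Langer and L\"uck on
free actions \cite[Theorem 0.5]{LL}.

\begin{thm}
Let $G$ be a finite group and $L$ a $\mathbb ZG$--lattice. Suppose that
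for each prime $p$ dividing $|G|$, a Sylow $p$--subgroup $G_p$ either has
order $p$, or is cyclic and acts freely on $L\setminus\{0\}$. Then $L$
has a cycle section, and so the formula of Theorem \ref{criterion} holds.
\end{thm}

\begin{proof}
We may assume that $G\ne 1$. We first find a $G_p$--equivariant section
$\sigma_p$ of $h:Z\to L$. If $|G_p|=p$, this is Theorem \ref{split}.
Otherwise $G_p$ is cyclic of order $p^r$ and acts freely on
$L\setminus\{0\}$. Choose $t\in G_p$ of order $p$, and define $N$, $K$
and $Z'$ as in \S 3. Since $t$ fixes $NL$, we have $NL=0$ and $K=L$. The
proof of Lemma \ref{lifts} shows that $h:Z'\to L$ is onto. It is a map of
modules over the Dedekind domain
$\mathbb ZG_p/(N)\cong\mathbb Z[\zeta_{p^r}]$, so it splits as before.

The map $\sigma'_p=\sum_{g\in G/G_p}g\sigma_pg^{-1}$ is $G$--equivariant,
and $h\sigma'_p$ is multiplication by $[G:G_p]$. These indices have
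greatest common divisor one, so some integral combination of the
$\sigma_p'$ is a cycle section.
\end{proof}

Some hypothesis is needed even when $G$ is cyclic. Langer and L\"uck
\cite[Theorem 0.6]{LL} found a lattice for $\mathbb Z/4$ whose spectral
sequence has a non--zero differential, and Petrosyan and Putrycz
\cite{PP} showed that the formula of Theorem \ref{main} can fail for
$\mathbb Z/4$ and for $\mathbb Z/9$. These lattices have no cycle
section.

\begin{thebibliography}{99}

\bibitem{AGPP} A. Adem, J. Ge, J. Pan and N. Petrosyan,
\textsl{Compatible actions and cohomology of crystallographic groups},
J. Algebra 320 (2008), 341--353.

\bibitem{AP} A. Adem and J. Pan,
\textsl{Toroidal orbifolds, gerbes and group cohomology},
Trans. Amer. Math. Soc. 358 (2006), 3969--3983.

\bibitem{Brown} K. S. Brown, \textsl{Cohomology of Groups},
Graduate Texts in Mathematics 87, Springer, 1982.

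\bibitem{CR} C. W. Curtis and I. Reiner,
\textsl{Representation Theory of Finite Groups and Associative Algebras},
Interscience, 1962.

\bibitem{EM} S. Eilenberg and S. Mac Lane,
\textsl{On the groups $H(\Pi,n)$, I}, Ann. of Math. 58 (1953), 55--106.

\bibitem{Evens} L. Evens, \textsl{The Cohomology of Groups},
Oxford University Press, 1991.

\bibitem{Franz} M. Franz,
\textsl{The cohomology rings of homogeneous spaces}, arXiv:1907.04777.

\bibitem{Hatcher} A. Hatcher, \textsl{Algebraic Topology},
Cambridge University Press, 2002.

\bibitem{LL} M. Langer and W. L\"uck,
\textsl{On the group cohomology of the semi-direct product
$\mathbb Z^n\rtimes_\rho\mathbb Z/m$ and a conjecture of
Adem--Ge--Pan--Petrosyan}, arXiv:1105.4772.

\bibitem{Milnor} J. Milnor, \textsl{Introduction to Algebraic K-Theory},
Annals of Mathematics Studies 72, Princeton University Press, 1971.

\bibitem{Neukirch} J. Neukirch, \textsl{Algebraic Number Theory},
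Springer, 1999.

\bibitem{PP} N. Petrosyan and B. Putrycz,
\textsl{On cohomology of crystallographic groups with cyclic holonomy of
split type}, arXiv:1106.4216.

\bibitem{PS} A. Petrov and A. Skorobogatov,
\textsl{On spectral sequences for semiabelian varieties over non-closed
fields}, arXiv:2411.15353.

\bibitem{SV} L. J. S\'anchez Salda\~na and M. Vel\'asquez,
\textsl{On the group cohomology of groups of the form
$\mathbb Z^n\rtimes\mathbb Z/m$ with $m$ square-free}, arXiv:2403.14569.

\end{thebibliography}

\end{document}
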